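\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BIS}{\#\mathit{BIS}}
\newcommand{\SM}{\#\mathit{SM}}
\newcommand{\Down}{\#\mathit{Downsets}}
\newcommand{\SMa}[1]{\SM(#1\textrm{-attribute})}
\newcommand{\SMe}[1]{\SM(#1\textrm{-Euclidean})}
\newcommand{\APred}{\leq_{\mathrm{AP}}}
\newcommand{\APeq}{\equiv_{\mathrm{AP}}}
\newcommand{\problem}[3]{\par\medskip\noindent{\em Name:} #1.\\
{\em Instance:} #2\\ {\em Output:} #3\par\medskip}

\begin{document}

\title{\Large\bf Approximately Counting Stable Matchings:\\
A Short Proof with Two Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $k$-attribute model of stable matching, people rank one another by dot
products of $k$-dimensional vectors. In the $k$-Euclidean model they rank one
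another by distances. Chebolu, Goldberg and Martin proved that approximately
counting stable matchings is equivalent to approximately counting independent
sets in a bipartite graph ($\BIS$) in the first model when $k\geq3$, and in the
second when $k\geq2$. We obtain both theorems from one short reduction. It places
everyone at an integer point on one of two parabolas, and it identifies the stable
matchings directly, without the proposal algorithm or rotations. The reduction uses
only two attributes, so it also settles the remaining case $k=2$ of the attribute
model. We add a short proof that the $1$-attribute case is solvable in polynomial
time.
\end{abstract}

\section{Introduction}

\subsection{Stable Matchings}

A {\em stable matching instance} has equally many men and women, each with a strict
ranking of all members of the other sex. A {\em matching} marries every man to a
different woman. A man and a woman {\em block} the matching if each prefers the
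other to his or her spouse, and the matching is {\em stable} if no pair blocks it.
Gale and Shapley~\cite{GS} showed that a stable matching always exists and is easy
to find. Counting stable matchings, on the other hand, is $\#P$-complete by a
theorem of Irving and Leather~\cite{IL}.

Bhatnagar, Greenberg and Randall~\cite{BGR} asked whether random sampling becomes
easier when preferences have a simple source. In their {\em $k$-attribute model},
each person $x$ has a {\em position} $\bar x$ and a {\em preference vector}
$\hat x$ in $k$ dimensions, and $x$ prefers $y$ to $z$ when
$\hat x\cdot\bar y>\hat x\cdot\bar z$. They showed that a natural Markov chain can
mix exponentially slowly even for $k=2$, which does not rule out other algorithms.
In the related {\em $k$-Euclidean model} (see~\cite{BL}), $\hat x$ is a
{\em preference point}, and $x$ prefers $y$ to $z$ when
$|\hat x-\bar y|<|\hat x-\bar z|$. In both models we take the coordinates to be
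rational, and an instance is valid only if it has no ties. We study the following
problems.

\problem{$\SMa{k}$}{Positions and preference vectors for a $k$-attribute
instance.}{The number of its stable matchings.}

\problem{$\SMe{k}$}{Positions and preference points for a $k$-Euclidean
instance.}{The number of its stable matchings.}

\subsection{AP-reducibility}

Dyer, Goldberg, Greenhill and Jerrum~\cite{DGGJ} compared approximate counting
problems using {\em approximation-preserving} (AP) reductions, which we recall in
Section~\ref{sect:AP}. They found a class of interreducible problems whose usual
representative is the following.

\problem{$\BIS$}{A bipartite graph $G$.}{The number of independent sets of $G$.}

No efficient approximation scheme is known for $\BIS$, and approximating it is not
known to be NP-hard; see~\cite{LY} for a recent account.

Chebolu, Goldberg and Martin~\cite{CGM} showed that $\SMa{k}$ belongs to this class
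for $k\geq3$, as does $\SMe{k}$ for $k\geq2$. Their proof gives a separate geometric
construction for each model. It then computes the two extreme stable matchings,
extracts every rotation, and determines the order on the rotations case by case.
Cheng and Rosenbaum~\cite{CR} later gave an alternative proof for the $k$-attribute
model, but only for $k\geq6$. They construct an instance with any prescribed
rotation poset and realize its lists using neighborly polytopes.

\subsection{Our results}

We prove the following three theorems.

\begin{theorem}\label{thm:attr}
For every $k\geq2$, $\BIS\APeq\SMa{k}$.
\end{theorem}

\begin{theorem}\label{thm:one}
$\SMa{1}$ can be solved exactly in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:euclid}
For every $k\geq2$, $\BIS\APeq\SMe{k}$.
\end{theorem}

Theorem~\ref{thm:attr} for $k\geq3$ and Theorems~\ref{thm:one}
and~\ref{thm:euclid} are the results of~\cite{CGM}. As far as we know, the case
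$k=2$ of Theorem~\ref{thm:attr} is new. Our construction also realizes every poset
as a rotation poset with two attributes (Corollary~\ref{cor:poset}). This confirms
the suspicion in~\cite{CR} that fewer than six suffice.

Several ingredients come from earlier work. From~\cite{CGM} we take the encoding of
vertices as cycles of a permutation, and the idea of starting a list with a whole
class of people in a common order. Labelling each edge with two consecutive numbers
appears in~\cite{CGMroom}. Enforcing a constraint by a pair that can block but never
marries is a standard device, used for example in~\cite{CR}. Placing people on a
convex curve is also standard~\cite{BGR,CGM,CR}.

The simplification comes from giving {\em every} list the same shape: it begins with
one whole class, followed by one or two chosen members of a second class. With this
shape, one identity verifies all the geometry (Lemma~\ref{lem:lists}), and one
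extremal argument shows that nobody marries beyond this initial part
(Lemma~\ref{lem:head}).

Sections~\ref{sect:AP} and~\ref{sect:comb} contain definitions and the known
reduction to $\BIS$. The reduction from $\BIS$, which uses no outside results, is in
Section~\ref{sect:attr}. Sections~\ref{sect:one} and~\ref{sect:euclid} prove
Theorems~\ref{thm:one} and~\ref{thm:euclid}.

\section{Approximation schemes and AP-reductions}\label{sect:AP}

A {\em randomized approximation scheme} for a counting function $f$ receives an
instance $x$ and a tolerance $\varepsilon\in(0,1)$. With probability at least $3/4$,
its answer lies between $e^{-\varepsilon}f(x)$ and $e^{\varepsilon}f(x)$. We write
$f\APred g$ if some oracle algorithm is such a scheme for $f$ whenever its oracle is
such a scheme for $g$, with the running time and the reciprocals of the tolerances
passed to the oracle bounded by a polynomial in $|x|$ and $1/\varepsilon$. We write
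$f\APeq g$ if there are reductions in both directions.

We need only two facts about this notion. AP-reductions compose, and a
polynomial-time map $x\mapsto x'$ with $f(x)=g(x')$ is an AP-reduction.

\section{Combinatorics of the stable matching problem}\label{sect:comb}

For stable matchings $\mu$ and $\nu$, write $\mu\leq\nu$ if every man likes his
spouse in $\mu$ at least as much as his spouse in $\nu$. A {\em downset} of a poset
is a subset that contains everything below each of its members. Let $\Down$ be the
problem of counting the downsets of a given poset.

\begin{theorem}[\cite{IL}; see also \cite{GI}]\label{thm:IL}
From a stable matching instance one can compute, in polynomial time, a poset (its
{\em rotation poset}) whose downsets, ordered by inclusion, are order-isomorphic to
the stable matchings, ordered by $\leq$.
\end{theorem}

\begin{theorem}[\cite{DGGJ}]\label{thm:DGGJ}
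$\Down\APred\BIS$.
\end{theorem}

In either geometric model, the preference lists can be computed from the coordinates
in polynomial time. Hence, exactly as in~\cite{CGM}, these two theorems give
\begin{equation}\label{eq:upper}
\SMa{k}\APred\BIS\qquad\text{and}\qquad\SMe{k}\APred\BIS
\end{equation}
for every $k$.

\section{Stable matchings in the $k$-attribute model ($k\geq2$)}\label{sect:attr}

Let $G=(V_1\cup V_2,E)$ be a bipartite graph with at least one vertex. We construct a
$2$-attribute instance with one stable matching for each independent set of $G$.

\subsection{Construction of the stable matching instance}

\subsubsection{Labels and a permutation}

Number the edges $1,\ldots,|E|$. Edge number $e$ gives the label $2e-1$ to its end in
$V_1$ and the label $2e$ to its end in $V_2$. Give each isolated vertex one further
label, so that the labels are $1,\ldots,n$ and every vertex has at least one. Let
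$L=\{1,3,\ldots,2|E|-1\}$. Let $\pi$ be a permutation of the labels that has one
cycle for each vertex, consisting of that vertex's labels.

For each label $i$ there are two men $A_i,B_i$ and two women $a_i,b_i$. We say that
these four people are {\em at} the vertex with label $i$. The $n$ people who share a
letter form a {\em class}.

\subsubsection{Position and preference vectors}

The positions are
\[
\bar A_i=\bar a_i=(i,\;n^2+i^2),\qquad \bar B_i=\bar b_i=(i,\;-n^2-i^2).
\]
For $1\leq j\leq n$, put $p_j^{+}=(4j-1,\,2)$ and $p_j^{-}=(4j-1,\,-2)$. The
preference vectors are
\[
\hat A_i=\begin{cases}p^+_{i+1}&\text{if } i\in L,\\ p^+_i&\text{if } i\notin L,\end{cases}
\qquad
\hat B_i=p^-_{\pi(i)},\qquad \hat a_i=p^-_i,\qquad \hat b_i=p^+_i .
\]

\subsubsection{The preference lists}

\begin{lemma}\label{lem:lists}
The instance has no ties, and its preference lists begin as follows. The bracketed
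entry is present only when $i\in L$.
\begin{equation}\label{eq:lists}
\begin{array}{r@{\;:\quad}l@{\quad}l}
A_i & a_n\,a_{n-1}\cdots a_1 & [\,b_{i+1}\,]\;\; b_i\\[2pt]
B_i & b_n\,b_{n-1}\cdots b_1 & a_{\pi(i)}\\[2pt]
a_i & B_n\,B_{n-1}\cdots B_1 & A_i\\[2pt]
b_i & A_n\,A_{n-1}\cdots A_1 & B_i
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Take the dot product of $p_j^{\pm}$ with a position of index $i$, and put
$t=j-\frac14$. If the second coordinates have the same sign, the product is
$4ti+2(n^2+i^2)$, which is positive and strictly increasing in $i$. Otherwise it is
\[
4ti-2(n^2+i^2)=-2(n^2-t^2)-2(i-t)^2 ,
\]
which is negative and strictly decreasing in $|i-t|$. The distances $|i-t|$ are
distinct: they are $\frac14,\frac34,\frac54,\ldots$ for $i=j,\,j-1,\,j+1,\ldots$\,.
So $p_j^\pm$ first ranks the class with its own sign, in the order $n,\ldots,1$. It
then ranks the other class, starting with index $j$ and then (if $j>1$) index $j-1$.
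This gives~\eqref{eq:lists}.
\end{proof}

\subsection{Identifying the stable matchings}

Call the part of a person's list shown in~\eqref{eq:lists} that person's {\em head},
and let $\ell(x)$ be the last entry in the head of $x$. Thus $\ell$ is the
permutation
\[
a_i\;\mapsto\; A_i\;\mapsto\; b_i\;\mapsto\; B_i\;\mapsto\; a_{\pi(i)}
\]
of all the people.

\begin{lemma}\label{lem:head}
In a stable matching, every person's spouse lies in that person's head.
\end{lemma}

\begin{proof}
Let $X$ be any of the letters $A,B,a,b$. We read two facts from~\eqref{eq:lists}:
\begin{enumerate}
\item[(i)] the list of $\ell(X_i)$ begins $X_nX_{n-1}\cdots X_1$;
\item[(ii)] $\ell(X_i)$ is not in the head of $X_j$ for any $j>i$.
\end{enumerate}
Suppose that the spouse of $X_i$ lies outside the head of $X_i$, and take $i$ as large
as possible. Then $X_i$ prefers $\ell(X_i)$ to this spouse, so by stability
$\ell(X_i)$ is married to someone ranked above $X_i$. By~(i), that person is $X_j$
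for some $j>i$. By~(ii), the spouse of $X_j$ lies outside the head of $X_j$, contrary
to the choice of $i$.
\end{proof}

Call a man--woman pair {\em mutual} if each lies in the other's head. No two classes
list each other in full in~\eqref{eq:lists}, so in a mutual pair one person is among
the individually named entries of the other. The mutual pairs are therefore
\begin{itemize}
\item the {\em cycle pairs} $\{x,\ell(x)\}$, one for each person $x$, and
\item the {\em edge pairs} $\{A_i,b_{i+1}\}$ with $i\in L$, one for each edge of $G$.
\end{itemize}

The cycle pairs form disjoint even cycles, one through the people at each vertex of
$G$. Such a cycle has exactly two perfect matchings. Either every man $x$ on it
marries $\ell(x)$, and we say that {\em the men lose}, or every woman $x$ on it
marries $\ell(x)$, and {\em the women lose}. For $I\subseteq V_1\cup V_2$, let
$\mu_I$ be the matching in which the men lose at $u\in V_1$ exactly when $u\in I$,
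and the women lose at $v\in V_2$ exactly when $v\in I$. The matchings $\mu_I$ are
distinct, and they are all the matchings that consist of cycle pairs.

\begin{lemma}\label{lem:bijection}
The stable matchings are exactly the matchings $\mu_I$ for which $I$ is an
independent set of $G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:head}, a stable matching uses only mutual pairs. So the men at
vertices of $V_2$ marry women at vertices of $V_2$ and, being equally numerous, marry
all of them. An edge pair joins a man at $V_1$ to a woman at $V_2$, so no edge pair is
used. Hence every stable matching is $\mu_I$ for some $I$.

Now let $I$ be arbitrary. In $\mu_I$ every person's spouse lies in that person's head,
so only a mutual pair can block. A cycle pair $\{x,\ell(x)\}$ does not block, because
$x$ is married to someone at least as good as $\ell(x)$. Consider the edge pair
$\{A_i,b_{i+1}\}$ of an edge $uv$, where $u\in V_1$ and $v\in V_2$.
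\begin{itemize}
\item Man $A_i$ ranks $b_{i+1}$ below $a_i$ and above $b_i$. He is married to $b_i$
if $u\in I$, and to $a_i$ otherwise.
\item Woman $b_{i+1}$ ranks $A_i$ below $A_{i+1}$ and above $B_{i+1}$. She is married
to $B_{i+1}$ if $v\in I$, and to $A_{i+1}$ otherwise.
\end{itemize}
So this pair blocks $\mu_I$ if and only if both $u$ and $v$ are in $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
The coordinates are integers of size $O(n^2)$, computable from $G$ in polynomial time.
By Lemmas~\ref{lem:lists} and~\ref{lem:bijection}, $\BIS\APred\SMa{2}$. For $k>2$,
append zeros to every vector. The converse reduction is~\eqref{eq:upper}.
\end{proof}

\subsection{Other rotation posets}

The following by-product is not needed for the three theorems.

\begin{corollary}\label{cor:poset}
Every finite poset $P$ is isomorphic to the rotation poset of a $2$-attribute
instance, which can be constructed in polynomial time.
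\end{corollary}

\begin{proof}
Apply the construction to the graph that has an edge $uv$ for each relation $u>v$ of
$P$, giving the odd label to $u$. Lemmas~\ref{lem:lists} and~\ref{lem:head}, and the
description of the mutual pairs, did not use bipartiteness. Number the elements of $P$
along a linear extension, and give each person the number of his or her element. The
two numbers in a cycle pair are equal, and in an edge pair the man's is larger. The
men and the women have the same total, so no stable matching uses an edge pair.

As in Lemma~\ref{lem:bijection}, a matching made of cycle pairs is blocked exactly when,
for some $u>v$, the men lose at $u$ but not at $v$. So sending a stable matching to the
set of elements where the men lose is an order-isomorphism onto the downsets of $P$.
A finite poset is determined up to isomorphism by its lattice of downsets
(Birkhoff's theorem; see~\cite{DP}), so Theorem~\ref{thm:IL} finishes the proof.
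\end{proof}

\section{The $1$-attribute case}\label{sect:one}

Here positions are numbers, and each person either always prefers the higher of two
candidates or always prefers the lower. It was shown in~\cite{CGM}, by studying the
possible rotations, that the rotation poset is a chain. We reach the same conclusion
by comparing two stable matchings. Write $\mu(x)$ for the spouse of $x$ in $\mu$.

\begin{lemma}\label{lem:chain}
In a $1$-attribute instance, any two stable matchings $\mu$ and $\nu$ satisfy
$\mu\leq\nu$ or $\nu\leq\mu$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be the sets of men who strictly prefer $\mu$ and $\nu$, respectively.
Let $S'$ and $T'$ be the sets of women who strictly prefer $\nu$ and $\mu$,
respectively. We first recall a standard observation~\cite{Knuth}. Stability of $\nu$
gives $\mu(S)\subseteq S'$, and stability of $\mu$ gives $\nu(S')\subseteq S$.
Counting shows that $\mu(S)=\nu(S)=S'$. Likewise $\mu(T)=\nu(T)=T'$.

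Suppose that $S$ and $T$ are both nonempty. By symmetry, we may assume that the highest
woman $w$ in $S'\cup T'$ belongs to $S'$. The man $M=\nu(w)$ is in $S$, so he prefers
the lower woman $\mu(M)\in S'$ to $w$. He therefore prefers every woman in $T'$ to $w$.

Let $M'$ be the lowest man in $T$ if $M$ is above that man, and the highest man in $T$
otherwise. Then $M$ and all of $T\setminus\{M'\}$ lie on the same side of $M'$. The
woman $w'=\nu(M')$ is in $T'$, so she prefers $\mu(w')\in T\setminus\{M'\}$ to $M'$.
She therefore prefers $M$ to $M'$, and the pair $\{M,w'\}$ blocks $\nu$. This
contradiction shows that $S$ or $T$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Compute the rotation poset $P$ using Theorem~\ref{thm:IL}. By Lemma~\ref{lem:chain},
its downsets are linearly ordered by inclusion. So $P$ is a chain, and the number of
stable matchings is $|P|+1$.
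\end{proof}

\section{Stable matchings in the $k$-Euclidean model}\label{sect:euclid}

We reuse the instance of Section~\ref{sect:attr}. The only extra ingredient is the
familiar fact that a distant preference point behaves like a preference vector.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Keep the positions, and give each person $x$ the preference point $R\hat x$, where
$R=3n^4$. Every position satisfies $|\bar y|^2\leq n^2+4n^4<2R$. If $x$ prefers $y$ to
$z$ in the $2$-attribute instance, then $\hat x\cdot(\bar y-\bar z)\geq1$, since all
coordinates are integers. Hence
\[
|R\hat x-\bar z|^2-|R\hat x-\bar y|^2
=2R\,\hat x\cdot(\bar y-\bar z)+|\bar z|^2-|\bar y|^2
\;\geq\;2R-|\bar y|^2\;>\;0 .
\]
The two instances therefore have the same preference lists, and
Lemma~\ref{lem:bijection} gives $\BIS\APred\SMe{2}$. For $k>2$, append zeros to every
point. The converse reduction is~\eqref{eq:upper}.
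\end{proof}

\end{document}
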